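\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PPAD}{\ensuremath{\mathtt{PPAD}}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\title{Computing $0.5$-Nash Equilibria of Polymatrix Games\\ in Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strategy profile is an $\eps$-Nash equilibrium if no player has a deviation
worth more than $\eps$. Deligkas, Fearnley, Savani and Spirakis showed that, in a
polymatrix game with any number of players, a $(0.5+\delta)$-Nash equilibrium can
be computed in time polynomial in the input size and $1/\delta$. Their algorithm
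is a gradient descent that solves a linear program at every step. We give a short
proof of a stronger statement. The players are visited in the order
$1,\dots,n,n,\dots,1$, and at each visit the player puts probability one half on
a best response to the probability placed so far. A single chain of inequalities
shows that the result is a $0.5$-Nash equilibrium. There is no $\delta$, the
number of arithmetic operations is linear, and each player uses at most two pure
strategies. The same guarantee follows for two-player Bayesian games.
\end{abstract}

\section{Introduction}

\paragraph{Approximate Nash equilibria.}
Finding an exact Nash equilibrium is \PPAD-hard, already for two
players~\cite{DGP,CDT}. It is therefore natural to scale the payoffs to $[0,1]$
and ask for an \emph{$\eps$-Nash equilibrium}, in which every player is within
$\eps$ of her best response payoff. For bimatrix games, Daskalakis, Mehta and
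Papadimitriou~\cite{DMP} achieved $\eps=0.5$ with a very short argument. Better
constants have been obtained by the descent method of Tsaknakis and
Spirakis~\cite{TS} and its refinements~\cite{DFM,LL}.

\paragraph{Polymatrix games.}
In a polymatrix game the players are the vertices of a graph, and each edge
carries a bimatrix game. A player uses one strategy on all of her edges and
collects the total payoff. Deligkas, Fearnley, Savani and Spirakis~\cite{DFSS}
extended the descent method to these games. Their main result is that a
$(0.5+\delta)$-Nash equilibrium can be found in time polynomial in the input size
and $1/\delta$, whatever the graph and the number of players. This is still the
guarantee quoted in recent work~\cite{DLWZ}, and we know of no other proof of it
in the literature. The proof introduces an approximate gradient of the maximum
regret, finds descent directions by linear programming, bounds the regret at
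approximately stationary points, and bounds the progress made at all other
points.

\paragraph{Our contribution.}
We prove this result, with $\delta=0$, without any of these steps. Our algorithm
makes one forward and one backward pass over the players. In each pass, every
player commits half of her probability to a pure strategy, chosen greedily
against what her neighbours have committed so far.

The reason that this works is a count. Of a neighbour who precedes her, a player
sees half of the final strategy at both of her visits. Of a neighbour who follows
her, she sees nothing at her first visit and everything at her second. On average
she sees exactly half of the strategy of \emph{every} neighbour, and the unseen
half can cost her at most $0.5$. The complete proof consists of
Lemma~\ref{lem:nonneg}, which makes the matrix entries non-negative, and the
calculation in Section~\ref{sec:proof}.

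The result of~\cite{DFSS} is also stated there as an $O(1/\delta^2)$ bound on the
iterations of their particular algorithm. In that form it needs a small
correction to the linear program. For completeness, Appendix~\ref{app:descent}
explains the correction and proves the bound. The rest of the paper does not use
the appendix.

\paragraph{Related work.}
The closest algorithm to ours is that of~\cite{DMP}. It picks any row, a best
response to that row, and a best response to the resulting column, and then mixes
the two rows equally. For two players our algorithm does the same. The closest
analysis is Conitzer's proof that $t$ rounds of two-player fictitious play give a
$\frac{t+1}{2t}$-Nash equilibrium~\cite{Con}, which was refined by Goldberg,
Savani, S{\o}rensen and Ventre~\cite{GSSV}. From it we take the idea that a best
response to part of the opponent's final strategy loses at most the weight of the
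remaining part. What we add is the forward and backward order, which makes that
weight exactly one half on average, on all edges at once, after only two rounds.

Feder, Nazerzadeh and Saberi~\cite{FNS} showed that, even in bimatrix games, no
constant below $0.5$ can be guaranteed with supports of bounded size. Thus our
guarantee is the best possible for supports of size two. Without a restriction on
the supports, polymatrix games are \PPAD-hard for a small constant
$\eps$~\cite{Rub}, and in fact for every $\eps<0.088$~\cite{DFHM}. When each
player has only two strategies, Kanellopoulos and Melissourgos~\cite{KM} achieve
$\eps=0.191$.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Inequalities between vectors or matrices are
entrywise, and the \emph{mass} of a vector is the sum of its entries.

\paragraph{Polymatrix games.}
The players are the vertices of a simple undirected graph on $[n]$. Player $i$
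has neighbours $N(i)$ and pure strategies $[m_i]$, and for each $j\in N(i)$ she
has a rational $m_i\times m_j$ payoff matrix $A_{ij}$. A \emph{mixed strategy}
for her is a non-negative vector in $\mathbb{R}^{m_i}$ of mass $1$, and a
\emph{strategy profile} consists of a mixed strategy for each player. For any
tuple $\bx=(x_1,\dots,x_n)$ with $x_j\in\mathbb{R}^{m_j}$, whether or not it is a
strategy profile, let
\[
v_i(\bx):=\sum_{j\in N(i)}A_{ij}x_j .
\]
This vector is linear in $\bx$ and does not depend on $x_i$. If $\bx$ is a
strategy profile, then $v_i(\bx)_k$ is the payoff of player $i$'s pure strategy
$k$, and her expected payoff is $u_i(\bx):=x_i^Tv_i(\bx)$.

\subsection{Payoff Normalization}

We use the normalization of~\cite{DFSS}, in which each player's \emph{total}
payoff is scaled to $[0,1]$. All that we need from it is that
\begin{equation}\label{eq:norm}
0\le v_i(\bx)_k\le 1
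\qquad\text{for all strategy profiles $\bx$, all $i\in[n]$ and all $k\in[m_i]$.}
\end{equation}
We call a game \emph{normalized} if it satisfies~\eqref{eq:norm}. Individual
matrices of such a game may have negative entries, but these are easily removed.

\begin{lemma}\label{lem:nonneg}
In a normalized game, all the matrices $A_{ij}$ can be made non-negative without
changing $v_i(\bx)$ for any player $i$ and strategy profile $\bx$.
\end{lemma}

\begin{proof}
Fix a player $i$ with $N(i)\neq\emptyset$, and a row $k\in[m_i]$. Let $\mu_j$ be
the smallest entry in row $k$ of $A_{ij}$, and let $\mu$ be the average of the
$\mu_j$ over $j\in N(i)$. The sum of the $\mu_j$ is the payoff of $k$ when each
neighbour plays a minimizing column, so $\mu\ge0$ by~\eqref{eq:norm}. Add
$\mu-\mu_j$ to every entry in row $k$ of $A_{ij}$. These entries are now at least
$\mu$, and $v_i(\bx)_k$ has changed by $\sum_{j\in N(i)}(\mu-\mu_j)=0$.
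\end{proof}

\subsection{Approximate Nash Equilibria}

The \emph{regret} of player $i$ at a strategy profile $\bx$ is
\[
f_i(\bx):=\max_{k\in[m_i]}v_i(\bx)_k-u_i(\bx).
\]
The profile is an \emph{$\eps$-Nash equilibrium} ($\eps$-NE) if $f_i(\bx)\le\eps$
for all $i$. The transformation in Lemma~\ref{lem:nonneg} preserves all regrets.

\section{The algorithm}

The algorithm starts from zero vectors and fills them in, half a unit of
probability at a time. Ties may be broken arbitrarily.

\begin{tcolorbox}[title=Algorithm 1]
\begin{enumerate}
\item Make the matrices non-negative by Lemma~\ref{lem:nonneg}, and set $x_i:=0$
for every player $i$.
\item For $i=1,2,\dots,n$, and then for $i=n,\dots,2,1$:\\
choose a $k$ that maximizes $v_i(\bx)_k$, and add $0.5$ to the $k$-th entry of
$x_i$.
\item Output $\bx$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:main}
In every normalized polymatrix game, Algorithm~1 finds a $0.5$-NE in which each
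player uses at most two pure strategies. It runs in polynomial time, and its
number of arithmetic operations and comparisons is linear in the size of the
game.
\end{theorem}

A $0.5$-NE is a $(0.5+\delta)$-NE for every $\delta>0$, so
Theorem~\ref{thm:main} implies the main result of~\cite{DFSS}, with a running
time that does not depend on $\delta$.

\section{The analysis of the algorithm}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bx$ be the output. Each player is visited twice, so $\bx$ is a strategy
profile with supports of size at most two.

Fix a player $i$. Let $\by$ and $\bz$ be the tuples held by the algorithm at the
start of her first and second visits, and let $a$ and $b$ be the pure strategies
that she chooses at those visits. Entries never decrease, so $\by\le\bx$ and
$\bz\le\bx$. The masses of $y_j$ and $z_j$ are $0.5$ and $0.5$ if $j<i$, and they
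are $0$ and $1$ if $j>i$. Hence, for every $j\ne i$, the vector
\[
w_j:=2x_j-y_j-z_j
\]
is non-negative and has mass $1$. Setting $w_i:=x_i$ gives a strategy profile
$\bw$. For every pure strategy $k$ of player $i$, we now have
\begin{align*}
2u_i(\bx)&=v_i(\bx)_a+v_i(\bx)_b\\
&\ge v_i(\by)_a+v_i(\bz)_b &&\text{since $A_{ij}\ge0$ and $\by,\bz\le\bx$,}\\
&\ge v_i(\by)_k+v_i(\bz)_k &&\text{by the choice of $a$ and $b$,}\\
&=2v_i(\bx)_k-v_i(\bw)_k &&\text{by linearity,}\\
&\ge 2v_i(\bx)_k-1 &&\text{by~\eqref{eq:norm}.}
\end{align*}
Thus $f_i(\bx)\le0.5$.

As for the running time, Step~1 handles each matrix entry a constant number of
times, and Step~2 computes two products with each matrix $A_{ij}$. The entries
produced by Lemma~\ref{lem:nonneg} have polynomial bit length, and they are only
ever multiplied by $0$, $0.5$ or $1$, added, and compared.
\end{proof}

\section{Application: Two-player Bayesian games}

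In a two-player Bayesian game, a pair of types $(s,t)$ is drawn from a known
distribution on a finite set. The row player learns $s$, the column player learns
$t$, and they play a bimatrix game $(R_{st},C_{st})$. We discard types of
probability zero. A strategy profile specifies a mixed strategy $x_s$ for each
row type and $y_t$ for each column type, and the expected payoffs of the types
$s$ and $t$ are
\[
x_s^T\sum_{t'}\Pr[t'\mid s]\,R_{st'}\,y_{t'}
\qquad\text{and}\qquad
y_t^T\sum_{s'}\Pr[s'\mid t]\,C_{s't}^T\,x_{s'} .
\]
As in~\cite{DFSS}, these payoffs are scaled to lie in $[0,1]$. The profile is an
\emph{$\eps$-Bayesian Nash equilibrium} if no type can gain more than $\eps$ by
changing its strategy.

\begin{corollary}
A $0.5$-Bayesian Nash equilibrium of a two-player Bayesian game can be computed
in polynomial time.
\end{corollary}

\begin{proof}
We use the reduction of~\cite{HR,DFSS}. Create one player for each type, join
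every row type $s$ to every column type $t$, and set
$A_{st}=\Pr[t\mid s]\,R_{st}$ and $A_{ts}=\Pr[s\mid t]\,C_{st}^T$. The payoffs of
this polymatrix game are the expressions displayed above. It is therefore
normalized, and its $0.5$-NE are exactly the $0.5$-Bayesian Nash equilibria. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and open questions}

Two greedy passes suffice to find a $0.5$-NE of any polymatrix game, so the
simplest guarantee for bimatrix games extends to any number of players with no
loss. The main question that remains is whether some constant below $0.5$ can be
achieved in polynomial time. By~\cite{FNS}, an algorithm that does so must use
supports of unbounded size. The question is of interest even for the bipartite
games that arise from two-player Bayesian games.

\appendix

\section{The iteration bound for gradient descent}\label{app:descent}

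This appendix concerns the algorithm in the 2014 preprint of~\cite{DFSS}, and is
not needed for Theorem~\ref{thm:main}. Fix $\delta\in(0,0.5]$ and
$\eps=\delta/(\delta+2)$. For strategy profiles $\bx$ and $\bx'$ of a normalized
game, let $B_i$ be the set of pure strategies of player $i$ that are within
$\delta$ of a best response to $\bx$, and let
\[
D_i(\bx,\bx'):=\max_{k\in B_i}v_i(\bx')_k-x_i^Tv_i(\bx')-(x_i')^Tv_i(\bx)+u_i(\bx).
\]
An iteration solves a linear program to find an $\bx'$ that minimizes
$\max_{i\in K}D_i(\bx,\bx')$, and moves to $\bar\bx=(1-\eps)\bx+\eps\bx'$. The
algorithm stops when it reaches a $(0.5+\delta)$-NE. In the preprint, $K$ is the
set of players of maximum regret, but the progress estimate involves the maximum
of $D_i$ over all players.

\paragraph{The choice of $K$ matters.}
Take three players on a triangle, and let every $A_{ij}$ have rows $(0.5,0.5)$
and $(0,0)$. The regret of player $i$ is the probability $r_i$ of her second
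strategy, and $D_i(\bx,\bx')=r_i'$. Let $\delta=1/10$, so that $\eps=1/21$, and
start from $r=(1,\frac{10}{11},\frac{9}{11})$. When $K$ consists of one player,
it is optimal to set $r_i'=0$ for her and $r_j'=1$ for the other two. Under these
choices each difference $r_i-r_j$ with $i\neq j$ keeps a factor $11$ in its
reduced denominator, so there is never a tie. The sum $r_1+r_2+r_3$ stays at
least $2$, so the maximum regret stays at least $2/3>0.5+\delta$, and the
algorithm never stops.

Taking $K=[n]$ removes the problem. The proof below is a condensed form of the
argument in~\cite{DFSS}, and uses their test direction.

\begin{proposition}
With $K=[n]$, the descent finds a $(0.5+\delta)$-NE after
$O(\frac1\delta\log\frac1\delta)$ iterations, and hence after
$O(\frac{1}{\delta^2})$ iterations.
\end{proposition}

\begin{proof}
Let $\by$ be a profile of best responses to $\bx$. Since
$\max_k v_i(\frac{\bx+\by}{2})_k\le\frac12\bigl(y_i^Tv_i(\bx)+1\bigr)$, we have
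$D_i(\bx,\frac{\bx+\by}{2})\le\frac12-\frac12x_i^Tv_i(\by)\le\frac12$. So the
minimizer $\bx'$ satisfies $D_i(\bx,\bx')\le\frac12$ for all $i$.

Against $\bar\bx$, a strategy outside $B_i$ earns less than $y_i$ by at least
$(1-\eps)\delta-\eps=\eps>0$. Therefore
\[
\max_k v_i(\bar\bx)_k\le(1-\eps)\max_k v_i(\bx)_k+\eps\max_{k\in B_i}v_i(\bx')_k .
\]
Subtracting $u_i(\bar\bx)$, expanding it, and using~\eqref{eq:norm} gives
\begin{align*}
f_i(\bar\bx)&\le(1-\eps)f_i(\bx)+\eps D_i(\bx,\bx')
-\eps^2(x_i'-x_i)^T\bigl(v_i(\bx')-v_i(\bx)\bigr)\\
&\le(1-\eps)f_i(\bx)+\eps\,(0.5+2\eps).
\end{align*}
After $t$ iterations every regret is thus at most $0.5+2\eps+(1-\eps)^t$. As
$\delta-2\eps=\delta\eps$, this is at most $0.5+\delta$ once
$t\ge\frac1\eps\ln\frac1{\delta\eps}$.
\end{proof}

\end{document}
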